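\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cadre}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\textbf{#1}\par\smallskip #2\end{minipage}}\par\medskip}

\title{Dynamic assignment: the assumptions an equilibrium really needs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuum of users choose routes and departure times on a network whose travel times depend on their choices. Meunier and Wagner proved that this game has a Nash equilibrium under five assumptions: continuity, no infinite speed, finiteness, strict fifoness and causality.

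We determine which of them are needed. A subset of the five guarantees an equilibrium if and only if it contains continuity and at least one of finiteness and causality.

We also weaken continuity itself, which in its original form rules out queues. The weaker form allows travel times to jump when a positive mass of users enters an arc at one instant. It holds for bottlenecks, for kinematic waves with point queues, and for all continuous volume-delay functions. An equilibrium still exists for every population, if the order of simultaneous users is determined as part of the equilibrium. Under strict fifoness, and for users who strictly prefer to arrive earlier, simultaneous departures can instead be served in uniformly random order. This allows arbitrary heterogeneity, hard departure windows and discontinuous departure tolls. Neither strictness condition can be dropped.
\end{abstract}

\maketitle

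\section{Introduction}

\subsection{Dynamic equilibrium assignment}
Let $G=(V,A)$ be a finite directed graph and $R$ a finite set of routes, a route being a sequence $r=a_1\ldots a_{|r|}$ of consecutive arcs. Each member of a continuum of users selects a route, and a departure time in $I:=[0,H]$, where $H>0$. The {\em dynamic equilibrium assignment} problem, which goes back to Vickrey \cite{Vi} and Friesz et al.\ \cite{Fr}, asks for choices that are optimal given the congestion they create. We study it in an extension of the model of Meunier and Wagner \cite{MW}.

\subsubsection{Supply}
A {\em checkpoint} is a pair $q=(r,i)$ with $1\le i\le |r|+1$. It stands for the entrance of the $i$-th arc of $r$, or for the destination if $i=|r|+1$. A {\em flow} $Y=(Y_q)_q$ consists of a finite measure on $\R_+$ for each checkpoint, which records the passage times there. Expressions such as $Y[0,h]$ and $Y\{h\}$ are vectors indexed by the checkpoints, and vectors are compared coordinatewise. The instant $h$ is an {\em atom} of $Y$ if $Y\{h\}\ne0$.

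At an atom, the time does not tell how many users are ahead of a given one. We therefore call {\em position} of $Y$ a pair $p=(h,x)$ with
$$Y[0,h[\ \le\ x\ \le\ Y[0,h].$$
Here $x_q$ is the mass that has already passed $q$. We write $Y_a$ and $x_a$ for the sums of $Y_q$ and $x_q$ over the checkpoints $q=(r,i)$ with $a_i=a$. Each arc has a {\em travel time} $t_a(Y,p)\ge0$, defined for all flows $Y$ and their positions $p=(h,x)$, and an {\em exit time} $E_a(Y,p):=h+t_a(Y,p)$.

The model of \cite{MW} is the case $t_a(Y,h,x)=\tilde t_a(Y_a)(h)$, where $\tilde t_a$ maps finite measures on $\R$ to nonnegative continuous functions. Its five assumptions are the following.
\begin{itemize}
\item[(M1)] {\em Continuity}: the map $\tilde t_a$ is continuous for the weak convergence of measures.
\item[(M2)] {\em No infinite speed}: $\tilde t_a$ is bounded below by a positive constant.
\item[(M3)] {\em Finiteness}: $\tilde t_a(\mu)(h)$ is bounded above by a continuous function of $\mu(\R)$.
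\item[(M4)] {\em Strict fifoness}: $h+\tilde t_a(\mu)(h)<h'+\tilde t_a(\mu)(h')$ if $h<h'$ and $\mu[h,h']>0$.
\item[(M5)] {\em Causality}: $\tilde t_a(\mu)(h)$ depends only on the restriction of $\mu$ to $]-\infty,h]$.
\end{itemize}
In (M1), functions may be given the topology of uniform or of locally uniform convergence. Our results hold for both.

\subsubsection{Demand}
A {\em population} is a finite measure space $(\Theta,U)$, of total mass $N$, in which each user $\theta$ has a utility $u_\theta(Y,r,h,e)\in[-\infty,+\infty]$. Its arguments are the flow, the route, the departure time and the arrival time. We require the following.
\begin{itemize}
\item[(U1)] Each $u_\theta$ is upper semicontinuous.
\item[(U2)] Given $\theta,r,h$ and $Y^n\to Y$, there are $h_n\to h$ such that $u_\theta(Y^n,r,h_n,e_n)\to u_\theta(Y,r,h,e)$ for every convergent sequence $e_n\to e$.
\item[(U3)] The map $\theta\mapsto\max_{h\in J}u_\theta(Y,r,h,e)$ is measurable for every closed interval $J\subseteq I$.
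\end{itemize}
This includes the populations of \cite{MW} (Subsection \ref{ss:two}). It also includes the populations of {\em hurried} users, by which we mean that
$$u_\theta=w_\theta(r,h)+v_\theta(r,h,e),$$
where $v_\theta$ is real, continuous and strictly decreasing in $e$, where $w_\theta:R\times I\to[-\infty,+\infty[$ is upper semicontinuous and not identically $-\infty$, and where $v_\theta(r,h,e)$ and $\max_Jw_\theta(r,\cdot)$ are measurable in $\theta$. The term $w_\theta$ can encode an origin-destination pair, a closed set of allowed departure times, or a step toll charged at departure.

\subsubsection{Equilibrium}
An {\em ordering} of $Y$ is a closed, connected, unbounded and totally ordered set $\Gamma$ of positions that contains $(0,0)$. It is thus the graph of $h\mapsto Y[0,h]$ with each jump filled by a monotone curve, which says in what order simultaneous passages take place. A {\em trip} is a tuple $\tau=(r,p_1,\ldots,p_{|r|+1})$ such that
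$$p_i=(h_i,x_i)\in\Gamma,\qquad p_i\le p_{i+1},\qquad h_1\in I,\qquad h_{i+1}=E_{a_i}(Y,p_i).$$
Its utility is $u_\theta(Y,\tau):=u_\theta(Y,r,h_1,h_{|r|+1})$. A {\em kernel} is a family $(D_\theta)$ of probability measures that depends measurably on $\theta$.

\cadre{Nash equilibrium}{
A flow $Y$, an ordering $\Gamma$ and a kernel $(D_\theta)$ on trips form a {\em Nash equilibrium} if:
\begin{enumerate}
\item For each $q=(r,i)$, under the restriction of $\int D_\theta\,dU$ to the trips on $r$, the time $h_i$ has distribution $Y_q$, and the rank $(x_i)_q$ has distribution $\Leb$ on $[0,Y_q(\R_+)]$.
\item For almost every $\theta$, for $D_\theta$-almost every $\tau$, and for every $(r',h')\in R\times I$, there is a trip $\tau'$ on $r'$ leaving at $h'$ with $u_\theta(Y,\tau')\le u_\theta(Y,\tau)$.
\end{enumerate}}

Here $\Leb$ is the Lebesgue measure. If $Y$ is atomless, or if the travel times do not depend on $x$ as in \cite{MW}, then $(r',h')$ determines all the times of $\tau'$, and (2) is the usual Nash condition. Otherwise the resolution of ties, including those met by a deviating user, is part of the equilibrium.

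One may prefer a rule that is fixed in advance. For $\xi\in[0,1]$, put
$$p_Y(h,\xi):=(h,\,Y[0,h[\,+\,\xi Y\{h\})\qquad\text{and}\qquad p_Y(h):=p_Y(h,1).$$
Define $h_i=h_i(Y;r,h,\xi)$ by
\begin{equation}\label{eq:times}
h_1=h,\qquad h_2=E_{a_1}(Y,p_Y(h,\xi)),\qquad h_{i+1}=E_{a_i}(Y,p_Y(h_i))\quad(i\ge2),
\end{equation}
and write $e(Y;r,h,\xi):=h_{|r|+1}$. We take $\xi$ uniform. Users who depart together are thus shuffled, and through traffic that reaches an arc at that very instant goes behind them.

\cadre{Random-order equilibrium}{
Consider hurried users, a flow $Y$, and a kernel $(D_\theta)$ on $R\times I$. Write $\int D_\theta\,dU=(X_r)_{r\in R}$. They form a {\em random-order equilibrium} if:
\begin{enumerate}
\item Each $Y_{r,i}$ is the image of $X_r\otimes\Leb$ under $(h,\xi)\mapsto h_i(Y;r,h,\xi)$.
\item For almost every $\theta$, the measure $D_\theta$ is concentrated on the maximizers of
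$$\bar u_\theta(r,h):=w_\theta(r,h)+\int_0^1v_\theta\big(r,h,e(Y;r,h,\xi)\big)\,d\xi .$$
\end{enumerate}}

\subsection{Main results}
Our assumptions are stated in Subsection \ref{ss:ass}. Assumption \ref{a:cont} is the continuity of $t_a$ in $(Y,p)$. Assumption \ref{a:bd} is its boundedness for bounded mass and time. Assumption \ref{a:fifo} is strict fifoness.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:cont} and \ref{a:bd}, every population has a Nash equilibrium.
\end{theorem}

Users may overtake each other, travel times may vanish, and an arc may react to the traffic of the whole network, past or future. In the original model, this gives a complete answer. Call a subset of (M1)--(M5) {\em sufficient} if an equilibrium in the sense of \cite{MW} exists for every network that satisfies it and every population of \cite{MW}. The arc flows are counted as part of the equilibrium, since departures need not determine them when some assumptions are missing.

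\begin{theorem}\label{t:class}
A subset of \textup{(M1)--(M5)} is sufficient if and only if it contains \textup{(M1)} and at least one of \textup{(M3)} and \textup{(M5)}.
\end{theorem}

The main theorem of \cite{MW} is the sufficiency of the full set. There is also good reason to weaken (M1). Let a unit mass enter an empty arc uniformly during $[0,1/n]$. These inflows converge, so (M1) forces the travel times of the first and last users to have the same limit. At a bottleneck of capacity $c$, however, their difference tends to $1/c$. Hence (M1) fails for bottlenecks, and likewise for increasing volume-delay functions, although both are given as examples in \cite{MW}. Both satisfy Assumption \ref{a:cont}. For queueing models, the next theorem moreover removes the need to choose an ordering.

\begin{theorem}\label{t:rand}
Under Assumptions \ref{a:cont}--\ref{a:fifo}, every population of hurried users has a random-order equilibrium.
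\end{theorem}

This is false if fifoness, or monotonicity in the arrival time, is only weak. Also, no priority rule fixed in advance can replace the ordering in Theorem \ref{t:main} (Subsection \ref{ss:sharp}).

The closest results other than \cite{MW} fall into two groups. For prescribed departure rates, existence is due to Zhu and Marcotte \cite{ZM} for volume-delay functions under a strong fifo condition, and to Cominetti, Correa and Larr\'e \cite{CCL} for bottlenecks. Graf, Harks and Markl \cite{GHM} treat abstract loading operators with bounded outflows in $L^p$, $1<p<\infty$. In that setting they already allow zero travel times and, on a finite horizon, noncausal operators. With departure time choice, Lindsey \cite{Li} treats finitely many classes at one bottleneck, and Bar-Gera, Boyles and Ravner \cite{BBR} a one-parameter family of users. On networks, Han, Friesz and Yao \cite{HFY} treat bottlenecks and Bressan and Han \cite{BH2} kinematic waves. Both papers have finitely many classes, whose costs are continuous and strictly increasing in the arrival time. Theorems \ref{t:main} and \ref{t:rand} cover these bottleneck, wave and volume-delay models together, for arbitrary distributions of users, and Theorem \ref{t:main} needs neither fifoness nor monotone preferences. We make no claim about spillback models such as \cite{BN}, or about the prediction-based behaviours of \cite{GHM}.

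Several ideas are borrowed. Orderings are close to the prioritizing functions of \cite{BH1,BH2}, and making tie-breaking part of the solution is due to Simon and Zame \cite{SZ}. Random order within a mass departure is the convention of Arnott, de Palma and Lindsey \cite{ADL}. Fixed points on distributions of trajectories are common in mean field games \cite{CC}. The observation that users avoid a concentration of departures by leaving slightly earlier underlies the rate bounds of \cite{HFY,BH2}.

\subsection{Organization of the paper}
Section \ref{s:tools} contains the compactness and fixed point tools. Section \ref{s:model} states the assumptions and draws their first consequences. The three theorems and the counterexamples are in Section \ref{s:exist}. Section \ref{s:app} shows when equilibria have no atoms and treats the standard models.

\section{Main tools and notations}\label{s:tools}

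\subsection{Sets and topologies}
Measures carry the topology of weak convergence, tested against bounded continuous functions. We put $\|Y\|:=\max_qY_q(\R_+)$ and write $|J|$ for the length of an interval $J$.

\begin{lemma}\label{l:pos}
Let $Y^n\to Y$ and $h_n\to h$, and let $p_n=(h_n,x_n)$ be a position of $Y^n$. Then $(p_n)$ is bounded and its limit points are positions of $Y$. In particular, $p_n\to p_Y(h)$ if $Y\{h\}=0$.
\end{lemma}
\begin{proof}
For $\epsilon>0$, the portmanteau theorem gives $Y[0,h-\epsilon[\ \le\liminf x_n$ and $\limsup x_n\le Y[0,h+\epsilon]$. Let $\epsilon\to0$.
\end{proof}

\subsection{Limits of kernels}
\begin{lemma}\label{l:ker}
Let $(D^n_\theta)$ be kernels on a compact metric space, with $D^n_\theta$ concentrated on a set $F_n(\theta)$. There is a kernel $(D_\theta)$ such that $\int D_\theta^n\,dU\to\int D_\theta\,dU$ along a subsequence, and such that, for almost every $\theta$, each point of the support of $D_\theta$ is a limit of points $z_j\in F_{n_j}(\theta)$ with $n_j\to\infty$.
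\end{lemma}
\begin{proof}
The compactness theorem for Young measures \cite{Ba} gives a subsequence and a kernel such that $\int_BD^n_\theta\,dU\to\int_BD_\theta\,dU$ for every measurable $B\subseteq\Theta$. Let $O$ belong to a countable base of open sets, and let $B=\{\theta:D^n_\theta(O)=0\text{ for all }n\ge m\}$. The portmanteau theorem gives $\int_BD_\theta(O)\,dU=0$. There are countably many pairs $(O,m)$. Hence, for almost every $\theta$, each basic $O$ with $D_\theta(O)>0$ meets $F_n(\theta)$ for infinitely many $n$.
\end{proof}

\subsection{Games with finitely many actions}
The next lemma adapts an argument of Schmeidler \cite{Sc}. It finds the choices and the flow simultaneously, so we never need the flow to be a function of the choices.

\begin{lemma}\label{l:fix}
Let $\K$ be a nonempty compact convex set of flows supported on $[0,T]$, and let $K$ be a finite set of actions. For $k\in K$ and $Y\in\K$, let $f_k(\theta,Y)\in[-\infty,+\infty[$ be a payoff, and let $y_k(\theta,Y)$ and $\Psi(Y)$ be flows supported on $[0,T]$, with $\|y_k\|\le1$. Assume that all these are measurable in $\theta$ and continuous in $Y$. Assume also that
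$$\Phi(\pi,Y):=\Psi(Y)+\int\sum_k\pi_k(\theta)\,y_k(\theta,Y)\,dU$$
belongs to $\K$ for every $Y\in\K$ and every kernel $\pi$ on $K$. Then there are $Y\in\K$ and $\pi$ such that $Y=\Phi(\pi,Y)$ and $\pi$ is a best reply to $Y$, meaning that each $\pi(\theta)$ charges only maximizers of $k\mapsto f_k(\theta,Y)$.
\end{lemma}
\begin{proof}
The sets $\{\Phi(\pi,Y):\pi\text{ is a best reply to }Y\}$ are nonempty and convex. By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, it is enough to show that this correspondence has a closed graph.

Let $Y^n\to Y$ and let $\pi^n$ be a best reply to $Y^n$. Along a subsequence, $\pi^n$ converges weakly in $L^2(U)^K$ to a kernel $\pi$. Let $B_k$ be the set of users for whom $k$ is not optimal at $Y$. For $\theta\in B_k$ we have $\pi^n_k(\theta)=0$ for large $n$, so $\int_{B_k}\pi_k\,dU=0$ by dominated convergence. After a change on a null set, $\pi$ is thus a best reply to $Y$. The integral of a continuous function against $y_k(\theta,Y^n)$ converges strongly in $L^2(U)$, again by dominated convergence. Hence $\Phi(\pi^n,Y^n)\to\Phi(\pi,Y)$.
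\end{proof}

\section{Model}\label{s:model}

\subsection{Arc travel time function}\label{ss:ass}
The third assumption below is not used in Theorems \ref{t:main} and \ref{t:class}.

\cadre{Assumptions on the travel times}{
\begin{assumption}\label{a:cont}\textup{[Continuity]} The map $t_a$ is continuous on the set of pairs $(Y,p)$ such that $p$ is a position of $Y$.\end{assumption}
\begin{assumption}\label{a:bd}\textup{[Boundedness]} For each $m$, the map $t_a(Y,h,x)$ is bounded on $\{\|Y\|\le m,\ h\le m\}$.\end{assumption}
\begin{assumption}\label{a:fifo}\textup{[Strict fifoness]} If $(h,x)\le(h',x')$ are positions of $Y$, then $E_a(Y,h,x)\le E_a(Y,h',x')$, with strict inequality if $x_a<x'_a$.\end{assumption}}

\begin{lemma}\label{l:bd}
In the model of \cite{MW}, \textup{(M1)} implies Assumption \ref{a:cont}. Together with \textup{(M3)} or \textup{(M5)}, it implies Assumption \ref{a:bd}.
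\end{lemma}
\begin{proof}
Under (M1), the map $(\mu,h)\mapsto\tilde t_a(\mu)(h)$ is jointly continuous, which is the first claim. The case of (M3) is clear. Under (M5), we may replace $Y_a$ by its restriction to $[0,h]$. For $\|Y\|\le m$ and $h\le m$, these restrictions have bounded mass and are supported on $[0,m]$. They lie in a compact set, and continuity gives the bound.
\end{proof}

Under Assumption \ref{a:bd}, define
$$T_1:=H+1,\qquad T_{i+1}:=T_i+1+\sup\{t_a(Y,h,x):a\in A,\ \|Y\|\le N,\ h\le T_i\}.$$
Put $\ell:=\max_r|r|$ and $T:=T_{\ell+1}$. Let $\K_0$ be the compact convex set of flows with $\|Y\|\le N$ such that each $Y_{r,i}$ is supported on $[0,T_i]$.

\subsection{Flow leaving an arc}
Strict fifoness spreads out the users who leave an arc, and it does so uniformly over $\K_0$. Under Assumptions \ref{a:cont}--\ref{a:fifo}, for $\gamma\ge0$, let $\omega(\gamma)$ be the maximum of $x'_a-x_a$ over all arcs $a$, all $Y\in\K_0$ and all positions $(h,x)\le(h',x')$ of $Y$ such that
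$$h'\le T\qquad\text{and}\qquad E_a(Y,h',x')-E_a(Y,h,x)\le\gamma .$$
By Lemma \ref{l:pos}, these data range over compact sets, so $\omega$ is nondecreasing and right-continuous. Assumption \ref{a:fifo} gives $\omega(0)=0$.

We say that $a$ has {\em capacity at most $c$} if $E_a(Y,h',x')-E_a(Y,h,x)\ge(x'_a-x_a)/c$ whenever $(h,x)\le(h',x')$.

\begin{lemma}\label{l:disp}
Let $Y\in\K_0$ and let $\Gamma$ be a totally ordered set of positions of $Y$ with times at most $T$. For each checkpoint $q$ at the entrance of $a$, let $\mu_q$ be a measure on $\Gamma$ under which the distribution of $x_q$ is at most $\Leb$. Then, for every interval $J$,
$$\sum_q\mu_q\{p:E_a(Y,p)\in J\}\le\omega(|J|).$$
If $a$ has capacity at most $c$, the sum is also at most $c|J|$.
\end{lemma}
\begin{proof}
Let $\Gamma_J=\{p\in\Gamma:E_a(Y,p)\in J\}$. Then $\mu_q(\Gamma_J)$ is at most the oscillation of $x_q$ on $\Gamma_J$. Since $\Gamma_J$ is totally ordered, these oscillations add up to that of $x_a$, which satisfies the stated bounds.
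\end{proof}

If $Y_q$ is atomless, its image under $h\mapsto p_Y(h)$ is an admissible $\mu_q$, because $Y_q[0,h]$ then has distribution $\Leb$ on $[0,Y_q(\R_+)]$. For any $Y_q$, the same is true of the image of $Y_q\otimes\Leb$ under $(h,\xi)\mapsto p_Y(h,\xi)$.

\subsection{Critical instants}
For hurried users, put $w^-_\theta(r,h):=\limsup_{g\to h,\,g<h}w_\theta(r,g)$, with $w_\theta^-(r,0):=-\infty$. Thus $w^-_\theta\le w_\theta$. An instant $h$ is {\em critical} if
$$U\{\theta:w_\theta^-(r,h)<w_\theta(r,h)\}>0\quad\text{for some route }r.$$
Typical examples are the opening of a departure window shared by a positive mass of users, and the end of a toll.

\begin{lemma}\label{l:crit}
There are at most countably many critical instants.
\end{lemma}
\begin{proof}
For a route $r$ and rationals $b\in I$ and $c$, let $f(\theta)$ be the first $g\in[b,H]$ with $w_\theta(r,g)\ge c$, or $+\infty$ if there is none. This map is measurable, since $\{f\le g\}=\{\max_{[b,g]}w_\theta(r,\cdot)\ge c\}$. Suppose that $h>0$ and $w^-_\theta(r,h)<w_\theta(r,h)$. Choosing $c$ strictly between these values and $b<h$ close to $h$ gives $f(\theta)=h$. So every positive critical instant is an atom of the distribution of one of countably many maps $f$.
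\end{proof}

\section{Existence of an equilibrium}\label{s:exist}

\subsection{The general case}
We give each user small personal delays, known to that user in advance. They remove all ties. We then let them vanish.

\begin{proof}[Proof of Theorem \ref{t:main}]
Composing with an increasing homeomorphism, we may assume that utilities take values in $[-1,1]$.

\medskip\noindent{\bf First step: a perturbed game.}
Fix $n\ge1$. The users are now the pairs $(\theta,\xi)$, where $\xi\in[0,1]^{\ell+1}$, with the measure $U\otimes\Leb$. The actions are the pairs $k=(r,s)$ in $K:=R\times\{jH/n^2:0\le j\le n^2\}$. Let $\K$ be the set of $Y\in\K_0$ whose coordinates are at most $nN|K|\,\Leb$. It is compact and convex, and its elements are atomless.

Given $Y\in\K$, $\xi$ and $(r,s)$, define the {\em perturbed trip} $(r,p_1,\ldots,p_{|r|+1})$ by
$$h_1=s+\xi_1/n,\qquad p_i=p_Y(h_i),\qquad h_{i+1}=E_{a_i}(Y,p_i)+\xi_{i+1}/n .$$
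We have $h_i\le T_i$, and the perturbed trip is continuous in $(Y,\xi)$ by Lemma \ref{l:pos}. Let $y_k$ have a unit mass at $h_i$ in each coordinate $(r,i)$ and be zero elsewhere, and let $\Psi=0$. Given $\xi_1,\ldots,\xi_{i-1}$, the time $h_i$ is uniform on an interval of length $1/n$. Bounding each $\pi_k$ by $1$, we get $\Phi(\pi,Y)\in\K$.

The payoff of $(r,s)$ is $u^n_\theta(Y,r,s,h_{|r|+1})$, where
\begin{equation}\label{eq:conv}
u^n_\theta(Y,r,s,e):=\max_{g\in I}\big(u_\theta(Y,r,g,e)-n|g-s|\big).
\end{equation}
As a function of $(Y,e)$, this is upper semicontinuous by (U1), and lower semicontinuous by (U2) applied at a maximizer. It is measurable in $\theta$ by (U3), being the supremum over rationals $\rho\ge0$ of $\max_{|g-s|\le\rho}u_\theta(Y,r,g,e)-n\rho$.

Lemma \ref{l:fix} gives a flow $Y^n$ and a best reply $\pi^n$. Let $D^n_\theta$ be the distribution of the perturbed trip when $\xi$ is uniform and the action is drawn from $\pi^n(\theta,\xi)$. Under $\int D^n_\theta\,dU$ restricted to $r$, the time $h_i$ has distribution $Y^n_q$, where $q=(r,i)$. As $Y^n_q$ is atomless, the rank $(x_i)_q$ has distribution $\Leb$ on $[0,Y_q^n(\R_+)]$.

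\medskip\noindent{\bf Second step: the limit.}
The curves $\Gamma_n=\{p_{Y^n}(h):0\le h\le T\}$ are compact, connected and totally ordered, and they lie in a fixed box. Pass to a subsequence along which $Y^n\to Y$ and $\Gamma_n$ converges in the Hausdorff distance. The limit is compact, connected and totally ordered. It contains $(0,0)$ and $(T,Y(\R_+))$, and it consists of positions of $Y$ by Lemma \ref{l:pos}. Adding the points $(h,Y(\R_+))$ with $h>T$ gives an ordering $\Gamma$.

Perturbed trips also lie in a fixed compact space, so Lemma \ref{l:ker} gives a kernel $(D_\theta)$. By Assumption \ref{a:cont}, every limit of perturbed trips as $n\to\infty$ is a trip for $(Y,\Gamma)$. The distributions of times and ranks pass to the weak limit, which proves condition (1).

\medskip\noindent{\bf Third step: optimality.}
Take $\theta$ outside the null set of Lemma \ref{l:ker}, and $\tau$ in the support of $D_\theta$. Along a subsequence, $\tau$ is the limit of the perturbed trips of some users $(\theta,\xi^n)$ under optimal actions $(r,s_n)$. Let $P_n$ be their payoffs. A maximizer in \eqref{eq:conv} lies within $2/n$ of $s$, so (U1) gives $\limsup P_n\le u_\theta(Y,\tau)$.

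Let $(r',h')\in R\times I$. Take $h'_n\to h'$ as in (U2), and a grid point $s'_n$ within $H/n^2$ of $h_n'$. Consider the perturbed trip of $(\theta,\xi^n)$ under the action $(r',s_n')$, and let $e'_n$ be its arrival time. Along a further subsequence, it converges to a trip $\tau'$ on $r'$ leaving at $h'$. By optimality and (U2),
$$P_n\ \ge\ u_\theta(Y^n,r',h'_n,e'_n)-H/n\ \longrightarrow\ u_\theta(Y,\tau').$$
Hence $u_\theta(Y,\tau')\le u_\theta(Y,\tau)$, which is condition (2).
\end{proof}

\subsection{The five assumptions}\label{ss:two}
Following Khan \cite{Kh}, a user of \cite{MW} is a continuous map $\hat u$. It sends route travel times $\boldsymbol t\in\mathcal C(I)^R$ to an upper semicontinuous function on $R\times I$, and $U$ is a Borel measure for the compact-open topology. The functions on $R\times I$ carry the hypotopology: $f_n\to f$ if, at each point $z$, we have $\limsup f_n(z_n)\le f(z)$ for all $z_n\to z$, and $f_n(z_n)\to f(z)$ for some $z_n\to z$.

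\begin{proof}[Proof of Theorem \ref{t:class}]
{\em Sufficiency.} Assume (M1), and (M3) or (M5). Assumptions \ref{a:cont} and \ref{a:bd} hold by Lemma \ref{l:bd}. For any flow $Y$, composing the exit times gives route travel times $\boldsymbol t(Y)$. They are jointly continuous in $(Y,h)$, so $Y\mapsto\boldsymbol t(Y)\in\mathcal C(I)^R$ is continuous. Give the user $\hat u$ the utility $\hat u(\boldsymbol t(Y))(r,h)$. Then (U1) and (U2) are the two halves of hypoconvergence. Condition (U3) holds because $f\mapsto\max_{\{r\}\times J}f$ is upper semicontinuous for the hypotopology.

Apply Theorem \ref{t:main}. By condition (1), $Y_{r,i+1}$ is the image of $Y_{r,i}$ under $h\mapsto h+\tilde t_{a_i}(Y_{a_i})(h)$. These are the outflow equations of \cite{MW}. By condition (2), almost every user maximizes $\hat u(\boldsymbol t(Y))$. The joint distribution of $(r,h_1,\hat u)$ is therefore an equilibrium in the sense of \cite{MW}.

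\medskip\noindent{\em Conditions \textup{(M2)--(M5)} are not sufficient.} Let $s(\mu)$ be the infimum of the support of $\mu$, with $s(0)=+\infty$. Take two parallel arcs with
$$\tilde t_a(\mu)(h)=1+2\min\{1,(h-s(\mu))^+\},\qquad \tilde t_b(\mu)(h)=1+\min\{1,h^+\}.$$
These functions are continuous and nondecreasing in $h$, lie in $[1,3]$, and are causal. The users have prescribed departure times, uniform on $[0,1]$, and minimize their travel time. If $s(Y_a)>0$, those who leave in $]0,s(Y_a)[$ use $b$ but prefer $a$. If $s(Y_a)=0$, then $b$ is strictly faster on $]0,1]$, so $Y_a=0$ at equilibrium, a contradiction.

\medskip\noindent{\em Conditions \textup{(M1)}, \textup{(M2)} and \textup{(M4)} are not sufficient.} Take a directed triangle with arcs $a,b,c$, each with travel time
$$\tilde t(\mu)(h)=1+\int_0^\infty\big(2\mu(]s,\infty[)-1\big)^+ds .$$
This does not depend on $h$ and is at least $1$, so (M2) and (M4) hold. If $\mu_n\to\mu$, the integrands are uniformly bounded and converge almost everywhere. By tightness, they vanish outside a common bounded interval. So (M1) holds, even for uniform convergence.

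Force a unit mass to leave at time $0$ on each of the routes $ab$, $bc$ and $ca$, and let $d_a,d_b,d_c$ be the resulting travel times. The inflow of $b$ consists of unit masses at $0$ and at $d_a$, so $d_b=1+d_a$. Likewise $d_c=1+d_b$ and $d_a=1+d_c$, which is impossible.

Any subset not covered by the first part is contained in one of these two sets.
\end{proof}

\subsection{Random order}
The difficulty is that departures at distinct instants may merge in a limit while keeping their order, which is then not random. We reserve a short time slot for each critical instant, and show that mass can accumulate only inside these slots.

\begin{proof}[Proof of Theorem \ref{t:rand}]
By Lemma \ref{l:crit}, there is a countable dense set $S\subseteq I$ that contains $0$, $H$ and all critical instants. Write it as an increasing union of finite sets $S_n$ containing $0$ and $H$. Let $\delta_n$ be half the smallest gap of $S_n$. We may assume $\delta_n\le1$.

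The {\em cells} are the singletons $\{s\}$ of $S_n$ and the open intervals $]s,s'[$ between consecutive points. Their {\em slots} are $[s,s+\delta_n[$ and $[s+\delta_n,s+2\delta_n[$ respectively, and in both cases we put $s(C):=s$. The slots are disjoint and come in the same order as the cells. A cell $C$ and its slot lie within distance $o(1)$ of $s(C)$, uniformly in $C$.

\medskip\noindent{\bf First step: a game on slots.}
Let $\K$ be the set of $Y\in\K_0$ such that $Y_{r,1}\le(N/\delta_n)\Leb$ for all $r$, and
\begin{equation}\label{eq:mod}
Y_{r,i}(J)\le\omega(|J|)\qquad\text{for all $r$, all $i\ge2$ and all intervals }J.
\end{equation}
By right-continuity of $\omega$, it is enough to impose \eqref{eq:mod} on open intervals. So $\K$ is compact and convex. Its elements are atomless, and for such flows we omit $\xi$ in \eqref{eq:times}.

An action is a pair $k=(r,C)$, and it means leaving on $r$ at a time $g$ uniform on the slot of $C$. Let $y_k$ be the distribution of $g$, placed in coordinate $(r,1)$. The payoff is
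\begin{equation}\label{eq:pay}
\sup_Cw_\theta(r,\cdot)+\int v_\theta(r,s(C),e)\,\lambda(de),\qquad\text{where $\lambda$ is the distribution of }e(Y;r,g).
\end{equation}
Let $\Psi(Y)_{r,1}=0$, and let $\Psi(Y)_{r,i+1}$ be the image of $Y_{r,i}$ under $h\mapsto E_{a_i}(Y,p_Y(h))$. The payoffs and $\Psi$ are continuous on $\K$ by Lemma \ref{l:pos}, and $\Phi$ takes values in $\K$ by Lemma \ref{l:disp}.

Lemma \ref{l:fix} gives $Y^n$ and $\pi^n$. Write $X^n_r:=Y^n_{r,1}$ and $h^n_i(r,g):=h_i(Y^n;r,g)$, and let $\lambda^n(r,C)$ be the distribution $\lambda$ in \eqref{eq:pay} for $Y^n$. Then $X^n_r$ is uniform on each slot, and $Y^n_{r,i}$ is its image under the nondecreasing map $h_i^n(r,\cdot)$. Pass to a subsequence along which $Y^n\to Y$. The limit satisfies \eqref{eq:mod}, and $X_r:=Y_{r,1}$ is supported on $I$.

\medskip\noindent{\bf Second step: where mass can accumulate.}
For $h\in I$, let $J_n(h)$ be the slot of $\{h\}$ if $h\in S_n$, and the empty set otherwise. We claim that
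\begin{equation}\label{eq:acc}
\lim_{\eta\to0}\ \limsup_{n}\ X^n_r\big([h-\eta,h+\eta]\setminus J_n(h)\big)=0\qquad\text{for all }(r,h).
\end{equation}
Suppose not. Along a subsequence, there are then families $\mathcal F_n$ of cells other than $\{h\}$, shrinking to $h$, whose slots have $X^n_r$-mass at least some $2m>0$. If $h\in S$, we may keep only the cells on one side of $h$, at the cost of halving $m$. So one of the following holds along a subsequence:
\begin{itemize}
\item[(i)] $h\notin S$;
\item[(ii)] $h\in S$ and the cells of $\mathcal F_n$ lie to the left of $h$;
\item[(iii)] $h\in S$ and they lie to the right of $h$.
\end{itemize}
Let $g_n$ be the first instant of their slots and let $e_n:=e(Y^n;r,g_n)$. Choose $\gamma>0$ with $\omega(\gamma)\le m$, and let $\rho_n(C)$ be the mass that $\lambda^n(r,C)$ gives to $]e_n+\gamma,\infty[$. Nobody who uses these slots on $r$ arrives before $e_n$. By \eqref{eq:mod}, a mass at most $m$ arrives in $[e_n,e_n+\gamma]$. Hence
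\begin{equation}\label{eq:late}
\int\sum_{C\in\mathcal F_n}\pi^n_{r,C}(\theta)\,\rho_n(C)\,dU\ \ge\ m .
\end{equation}
The integrand is at most $1$. We reach a contradiction by showing that it tends to $0$ almost everywhere.

Fix $\theta$. Put $W=w^-_\theta(r,h)$ in cases (i) and (ii), and $W=w_\theta(r,h)$ in case (iii). In case (i), the instant $h$ is not critical, so we may discard a null set of users and assume that the two values agree. In all cases,
$$\limsup_n\ \max_{C\in\mathcal F_n}\ \sup_Cw_\theta(r,\cdot)\le W .$$
The optimal payoff of $\theta$ is bounded below independently of $n$. So if $W=-\infty$, the integrand vanishes for large $n$. Assume that $W$ is finite, and put
$$\kappa:=\min_{0\le e\le T}\big(v_\theta(r,h,e)-v_\theta(r,h,e+\gamma)\big)>0 .$$
Uniformly in $C\in\mathcal F_n$, the action $(r,C)$ pays at most
$$W+v_\theta(r,h,e_n)-\kappa\rho_n(C)+o(1).$$
Let $\epsilon>0$. In case (iii), take $h'=h$. In the other cases, take $h'<h$ such that $w_\theta(r,h')\ge W-\epsilon$ and $|v_\theta(r,h',\cdot)-v_\theta(r,h,\cdot)|\le\epsilon$ on $[0,T]$. For large $n$, the slot of the cell $C'$ containing $h'$ precedes $g_n$. The action $(r,C')$ therefore leads to an arrival no later than $e_n$, and pays at least
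$$W+v_\theta(r,h,e_n)-2\epsilon-o(1).$$
So every optimal $(r,C)$ with $C\in\mathcal F_n$ has $\rho_n(C)\le2\epsilon/\kappa+o(1)$. As $\epsilon$ is arbitrary, the integrand of \eqref{eq:late} tends to $0$. This proves \eqref{eq:acc}.

\medskip\noindent{\bf Third step: limits of passage times.}
By \eqref{eq:mod} and \eqref{eq:acc}, all atoms of $Y$ lie in $S$, and for $h\in S$ we have
\begin{equation}\label{eq:slot}
Y^n[0,h[\ \to Y[0,h[\qquad\text{and}\qquad Y^n(J_n(h))\to Y\{h\}.
\end{equation}
To see this, use weak convergence on $[0,h-\eta[$ and $[h-\eta,h+\eta]$, with $h\pm\eta$ not atoms, and let $\eta\to0$.

Say that a sequence $g_n$ {\em represents} $(h,\xi)$ if $p_{Y^n}(g_n)\to p_Y(h,\xi)$. If $Y\{h\}=0$, every sequence $g_n\to h$ does so, by Lemma \ref{l:pos}. If $h\in S$ and $\xi_n\to\xi$ in $[0,1]$, then $h+\delta_n\xi_n$ does so, by \eqref{eq:mod}, \eqref{eq:slot} and the uniformity of departures on $J_n(h)$.

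Let $g_n$ represent $(h,\xi)$, and write $h_i=h_i(Y;r,h,\xi)$. Then:
\begin{itemize}
\item[(a)] $h^n_{i+1}(r,g_n)\to h_{i+1}$, provided that none of $h_2,\ldots,h_i$ is an atom of $Y$;
\item[(b)] $\limsup_nh^n_{i+1}(r,g_n)\le h_{i+1}$ in all cases.
\end{itemize}
For $i=1$, both follow from Assumption \ref{a:cont}. Statement (a) then follows by induction from Lemma \ref{l:pos}. For the induction in (b), any limit point $p$ of $p_{Y^n}(h^n_i(r,g_n))$ is a position of $Y$ with time at most $h_i$. Thus $p\le p_Y(h_i)$, and $E_{a_i}(Y,p)\le h_{i+1}$ by Assumption \ref{a:fifo}.

\medskip\noindent{\bf Fourth step: the limit flow.}
Fix $r$. If $X_r=0$, all the $Y_{r,i}$ vanish and there is nothing to prove. Otherwise, for $0<z<X_r(I)$, let $\sigma(z)$ be the first $h$ with $X_r[0,h]\ge z$. Define $\sigma_n(z)$ in the same way from $X_r^n$, for large $n$. For almost every $z$, we have $\sigma_n(z)\to h:=\sigma(z)$, and one of two cases occurs.
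\begin{itemize}
\item[(A)] $X_r\{h\}>0$ and $z=X_r[0,h[\,+\,\xi(z)X_r\{h\}$ with $0<\xi(z)<1$. By \eqref{eq:slot}, we then have $\sigma_n(z)=h+\delta_n\xi_n$ with $\xi_n\to\xi(z)$.
\item[(B)] $Y\{h\}=0$. The value of $\xi$ is then irrelevant, and we put $\xi(z)=0$.
\end{itemize}
Indeed, the atoms of $Y$ that are not atoms of $X_r$ form an $X_r$-null set. In both cases, $\sigma_n(z)$ represents $(\sigma(z),\xi(z))$. Moreover, the distribution of $\bar h_i(z):=h_i(Y;r,\sigma(z),\xi(z))$ under $\Leb$ is the image of $X_r\otimes\Leb$ under $h_i$.

We show by induction on $i$ that $h_i^n(r,\sigma_n(z))\to\bar h_i(z)$ almost everywhere. This holds for $i=1,2$. Whenever it holds for $i$, the distribution of $\bar h_i$ is $\lim Y^n_{r,i}=Y_{r,i}$. For $i\ge2$ this measure is atomless, so $\bar h_i$ almost everywhere avoids the countably many atoms of $Y$. Then (a) gives the claim for $i+1$. This proves condition (1) for the measures $X_r$. It also shows that the proviso of (a) holds for $X_r\otimes\Leb$-almost every $(h,\xi)$.

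Let $\lambda(r,h)$ be the distribution of $e(Y;r,h,\xi)$ for uniform $\xi$, and let $C_n(z)$ be the cell whose slot contains $\sigma_n(z)$. Then
$$\lambda^n(r,C_n(z))\to\lambda(r,\sigma(z))\qquad\text{for almost every }z.$$
In case (A), this is because $C_n(z)=\{h\}$ for large $n$, and (a) applies to $h+\delta_n\xi$ for almost every $\xi$. In case (B), statement (a) applies to every sequence of points taken in the slots of the cells $C_n(z)$.

Let $\hat D^n_\theta$ give the mass $\pi^n_{r,C}(\theta)$ to the triple $(r,s(C),\lambda^n(r,C))$. These triples lie in the compact space $R\times I\times\mathrm{Prob}([0,T])$. We have just shown that $\int\hat D^n_\theta\,dU$ converges to the image $\hat X$ of $(X_r)_r$ under $(r,h)\mapsto(r,h,\lambda(r,h))$.

\medskip\noindent{\bf Fifth step: optimality.}
Take any $(r,h)$, and let $C_n$ be the cell containing $h$. The point at relative position $\xi$ in its slot represents $(h,\xi)$, whether or not $h\in S$. By (b), the monotonicity of $v_\theta$ and Fatou's lemma, the lower limit of the payoff of $(r,C_n)$ is at least $\bar u_\theta(r,h)$. So the lower limit of the optimal payoff of $\theta$ is at least $\sup\bar u_\theta$.

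Apply Lemma \ref{l:ker} to $\hat D^n_\theta$. The limit kernel $\hat D_\theta$ integrates to $\hat X$. For almost every $\theta$, it is concentrated on limits $(r,h,\lambda)$ of optimal triples. By upper semicontinuity of $w_\theta$, these limits satisfy
$$w_\theta(r,h)+\int v_\theta(r,h,e)\,\lambda(de)\ \ge\ \sup\bar u_\theta .$$
Since $\hat X$ is concentrated on the set where $\lambda=\lambda(r,h)$, so is almost every $\hat D_\theta$. On that set, the left-hand side is $\bar u_\theta(r,h)$. The projections $D_\theta$ on $R\times I$ thus satisfy condition (2), and they integrate to $(X_r)_r$.
\end{proof}

\subsection{Limits of a fixed rule}\label{ss:sharp}
\begin{proposition}
Theorem \ref{t:rand} fails if $v_\theta$ is only required to be nonincreasing in $e$. It also fails if the strict inequality is removed from Assumption \ref{a:fifo}.
\end{proposition}
\begin{proof}
Take one arc, $I=[0,1]$, and two classes of mass $1$. The first class must leave at time $1$ and has $v=-e$. The second has $w=0$. Consider two variants.
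\begin{itemize}
\item The arc is a bottleneck with capacity $1$ and zero free-flow time (Subsection \ref{ss:models}), and the second class has $v=h-(e-2)^+$.
\item The travel time is $t_a=1+(x_a-1)^+$, and the second class has $v=2h+1-e$.
\end{itemize}
In both variants, a user of the second class who leaves at $h<1$ has $x_a\le1$ and obtains the utility $h$. No such $h$ is optimal, so everybody must leave at time $1$. There the utility of the second class is $1-(x_a-1)^+$. With $x_a$ uniform on $[0,2]$, its mean is $3/4$, and leaving slightly earlier is better.
\end{proof}

In these examples, a Nash equilibrium must give the second class the utility $1$, so it must place that whole class ahead of the first. Exchanging the preferences of the two classes reverses the required order. Hence no priority rule that ignores preferences can replace the ordering in Theorem \ref{t:main}.

The convention on through traffic in \eqref{eq:times} also matters. Take bottlenecks $a,b,c$ of capacity $1$, with free-flow times $0,1,4$. A mass $4$ must leave on the route $a$ at time $1$. A unit mass must leave at time $0$ and chooses between $ba$ and $c$, with $v=-e$. The mean arrival time on $c$ lies in $[4,9/2]$. On $ba$ it is at least $5$ if that route is used. If through traffic were shuffled with the departing users, it would be $3$ when that route is unused, and there would be no equilibrium.

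\section{Applications to the dynamic Wardrop assignment}\label{s:app}

\subsection{Equilibria without mass departures}
\begin{proposition}\label{p:atom}
Under Assumptions \ref{a:cont}--\ref{a:fifo}, in every random-order equilibrium, the measures $Y_{r,i}$ with $i\ge2$ are atomless, and every atom of $X_r$ is a critical instant.
\end{proposition}
\begin{proof}
We have $Y\in\K_0$, and the positions $p_Y(h,\xi)$ are totally ordered. The first claim follows by induction on $i$ from Lemma \ref{l:disp} and the remark after it.

Suppose that $X_r\{h\}>0$ and that $h$ is not critical. Then $(r,h)$ is optimal for some $\theta$ with $w^-_\theta(r,h)=w_\theta(r,h)>-\infty$. Put $e_0=e(Y;r,h,0)$. Leaving on $r$ before $h$ leads to an arrival no later than $e_0$, so
$$\sup\bar u_\theta\ge w_\theta(r,h)+v_\theta(r,h,e_0).$$
On the other hand $e(Y;r,h,\xi)\ge e_0$, and the inequality is strict for almost every $\xi$ because $Y_{r,|r|+1}$ is atomless. So the right-hand side exceeds $\bar u_\theta(r,h)$, a contradiction.
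\end{proof}

\begin{corollary}[Predetermined departure times]
For each origin-destination pair $od$, let $R_{od}\ne\emptyset$ be its set of routes and $U_{od}$ a finite measure on $I$. Suppose that Assumptions \ref{a:cont} and \ref{a:bd} hold. Suppose also either that the travel times do not depend on $x$, or that Assumption \ref{a:fifo} holds and the $U_{od}$ are atomless. Then there is an assignment with $\sum_{r\in R_{od}}X_r=U_{od}$ in which $r$ is a fastest route of $R_{od}$ at $X_r$-almost every departure time.
\end{corollary}
\begin{proof}
Take users $\theta=(od,h^*)$ distributed according to the $U_{od}$. Let $v_\theta=-e$, and let $w_\theta$ be $0$ on $R_{od}\times\{h^*\}$ and $-\infty$ elsewhere. In the first case, apply Theorem \ref{t:main}. In the second, no instant is critical, so Theorem \ref{t:rand} and Proposition \ref{p:atom} give an atomless equilibrium.
\end{proof}

Since $X_r\le U_{od}$, demand rates that are merely integrable yield integrable route flow rates.

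\subsection{Arc travel time models}\label{ss:models}
Let $Z_a$ and $z_a$ be the sums of $Y_{r,i+1}$ and of the coordinates $x_{r,i+1}$ over the pairs $(r,i)$ with $a_i=a$. They describe the traffic leaving $a$.

\subsubsection{Volume-delay functions}
The volume on an arc $b$ is $x_b-z_b$. For any continuous $\Delta_a:\R^A\to\R_+$, the travel time
$$t_a(Y,h,x)=\Delta_a\big((x_b-z_b)_{b\in A}\big)$$
plainly satisfies Assumptions \ref{a:cont} and \ref{a:bd}. Theorem \ref{t:main} therefore applies to the model of \cite{Fr} with arbitrary nonlinear delay functions and with interactions between arcs, whether or not users overtake each other.

\subsubsection{Queues}
\begin{proposition}\label{p:queue}
Let $\varphi:\R_+\to\R_+$ be continuous and strictly increasing. Let $F(s)$ be either $Y_a[0,s[$ or $\min(Y_a[0,s[\,,Z_a[0,s[)$. Then
$$E_a(Y,h,x):=\sup_{0\le s\le h}\big(s+\varphi(x_a-F(s))\big)$$
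satisfies Assumptions \ref{a:cont}--\ref{a:fifo}. If $\varphi(y)-y/c$ is nondecreasing, the arc has capacity at most $c$.
\end{proposition}
\begin{proof}
For $s\le h$ we have $0\le F(s)\le x_a$, so $\varphi(0)\le t_a\le\varphi(x_a)$. This gives Assumption \ref{a:bd}.

Passing from $(h,x)$ to a larger position $(h',x')$ adds terms to the supremum. It raises each existing term by at least $\min_{0\le y\le x_a}(\varphi(y+x_a'-x_a)-\varphi(y))$. This gives Assumption \ref{a:fifo} and the claim on capacity.

Let $(Y^n,h_n,x_n)\to(Y,h,x)$, and let $F^n$ correspond to $Y^n$. As in Lemma \ref{l:pos}, $s_n\to s$ implies $\liminf F^n(s_n)\ge F(s)$. Taking near-maximizers $s_n$ shows that $E_a$ is upper semicontinuous. Conversely, the term of index $s$ converges if $s=0$, or if $s<h$ is not an atom of $Y$. Since $F$ is left-continuous, these terms suffice to compute the supremum. So $E_a$ is lower semicontinuous.
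\end{proof}

Three standard models have this form.

{\em Bottlenecks.} Take $F(s)=Y_a[0,s[$ and $\varphi(y)=d+y/c$. This is Vickrey's queue with free-flow time $d\ge0$ and capacity $c$, in the closed form used in \cite{HFY}.

{\em Kinematic waves.} Consider a road of length $L$ with concave flux function $f$ and a point queue at its entrance, as in \cite{BH2}. Put $F(s)=Y_a[0,s[$ and $k(d)=\max_\rho(d\,f(\rho)-L\rho)$. By the Lax--Hopf formula \cite[Section 2]{BH2}, the cumulative outflow at time $e$ is $\inf_s(F(s)+k(e-s))$. The function $k$ vanishes up to the free-flow time $d_0$, and then increases strictly with slope at most $\max f$. Let $\varphi:\R_+\to[d_0,\infty[$ be its inverse. Then $E_a(Y,h,x)$ is the first time $e\ge h+d_0$ at which the cumulative outflow is at least $x_a$, which is the exit time of this model.

{\em Affine volume-delay functions.} Take the second choice of $F$, and $\varphi(y)=d+y/c$. In a random-order equilibrium, $Z_a[0,s[\ \le Y_a[0,s[$, and $Z_a\le c\,\Leb$ by Lemma \ref{l:disp}. So $F(s)=Z_a[0,s]$ and the supremum is attained at $s=h$. Hence $t_a=d+(x_a-z_a)/c$ at every position of the equilibrium flow, which is therefore an equilibrium of the affine model.

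\subsection{Further results}
Consider any network that mixes these three models, and users with the classical utility
$$v_\theta=-\alpha_\theta(e-h)-\beta_\theta(e^*_\theta-e)^+-\gamma_\theta(e-e^*_\theta)^+,$$
where the parameters are nonnegative. Let the joint distribution of the parameters, origin-destination pairs, departure windows and departure tolls be arbitrary. Theorem \ref{t:main} always gives a Nash equilibrium. If $\beta_\theta<\alpha_\theta$ for all $\theta$, even without a uniform margin, Theorem \ref{t:rand} gives a random-order equilibrium, whose mass departures occur only at critical instants. A uniform margin also bounds the departure rates: the next proposition applies with $L=\sup_\theta\alpha_\theta/(\alpha_\theta-\beta_\theta)$.

\begin{proposition}
Suppose that Assumptions \ref{a:cont}--\ref{a:fifo} hold, that all arcs have capacity at most $c$, and that the users are hurried, with $w_\theta$ independent of $h$. Suppose that there is a constant $L$ such that $v_\theta(r,g,e')>v_\theta(r,h,e)$ whenever $g<h$ and $e,e'\in[0,T]$ satisfy $e-e'>L(h-g)$. Then, in every random-order equilibrium, each $X_r$ has a density at most $cL$ on $]0,H]$.
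\end{proposition}
\begin{proof}
Only $0$ can be critical. By Proposition \ref{p:atom}, the arrival time $e(h)$ on $r$ does not depend on $\xi$ when $h>0$. For $X_r$-almost every $h>0$, the pair $(r,h)$ is optimal for some user. For such an $h$ and for $0<g<h$, we get $e(h)-e(g)\le L(h-g)$. By Lemma \ref{l:disp},
$$X_r[g,h]\le Y_{r,|r|+1}[e(g),e(h)]\le cL(h-g).$$
Given an interval $]g,g']$ with $g>0$, let $h$ approach the supremum of such points in it. Since $X_r$ is atomless on $]0,H]$, this gives $X_r(]g,g'])\le cL(g'-g)$.
\end{proof}

Suppose finally that there are finitely many classes, whose costs tend to infinity for very early and very late departures. After a translation of time, $I$ can be taken so large that no departure outside its interior is optimal. There is then no mass departure at all. For kinematic waves, this special case is the existence theorem of \cite{BH2}.

\end{document}
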